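\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\journal{}

\begin{document}

\title{The critical mass for a Parabolic-Elliptic system with gradient dependent chemotactic coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We study a Parabolic-Elliptic chemotaxis system with Neumann conditions in an arbitrary smooth bounded domain of $\R^N$, $N\ge3$. The chemotactic term is
$$-\dv\left(\chi u|\nabla v|^{p-2}\nabla v\right).$$
Solutions are known to be bounded for $p<N/(N-1)$. We treat the critical exponent $p=N/(N-1)$, without any symmetry assumption, and prove that
$$m_*=\frac{|\mathbb S^{N-1}|}{2}\left(\frac{N^2}{(N-1)\chi}\right)^{N-1}$$
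is the exact threshold for global existence. All solutions of mass $m\le m_*$ are global, and they are bounded if $m<m_*$. For every $m>m_*$ there are solutions of mass $m$ which blow up in finite time.
\end{abstract}
\maketitle
{\small {\bf Keywords:} Chemotaxis, flux limitation, critical mass, global existence, blow-up}

\section{Introduction}

Cells which move towards a chemical that they produce themselves may form aggregates. In the model of Keller and Segel \cite{KS}, the velocity of the cells, of density $u$, is proportional to the gradient of the concentration $v$ of the chemical. More recent models let the response weaken at large gradients, see Bellomo and Winkler \cite{BW} and Perthame, Vauchelet and Wang \cite{PVW}.

Let $\Omega\subset\R^N$ be a smooth bounded domain with outward normal $\vec n$, and let $f(\xi)=\tilde\chi(|\xi|)\xi$ be continuous on $\R^N$. We consider
\begin{equation}\label{sys}
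\left\{\begin{array}{ll}
u_t-\Delta u=-\dv(uf(\nabla v)), & x\in\Omega,\ t>0,\\[1mm]
-\Delta v=u-M,\quad \int_\Omega v=0, & x\in\Omega,\ t>0,\\[1mm]
\partial u/\partial\vec n=\partial v/\partial \vec n=0, & x\in\partial\Omega,\ t>0,\\[1mm]
u(x,0)=u_0(x), & x\in\Omega,
\end{array}\right.
\end{equation}
where $0\le u_0\in C(\overline\Omega)$ has mean value $M>0$. The main examples are
\begin{equation}\label{ex}
f(\xi)=\chi|\xi|^{p-2}\xi\qquad\mbox{and}\qquad f(\xi)=\chi(1+|\xi|^2)^{\frac{p-2}{2}}\xi ,
\end{equation}
with $\chi>0$ and $p>1$. The following results are known.
\begin{itemize}
\item For $p<N/(N-1)$ all solutions are bounded. This is the main theorem of Negreanu and Tello \cite{NT}; see Winkler \cite{W} for the second example.
\item For $N/(N-1)<p<2$ there are radial solutions which blow up, see Tello \cite{T} and Winkler \cite{W}. The latter paper asks whether a critical mass appears at $p=N/(N-1)$ when $N\ge3$.
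\item For $p=N=2$ the critical mass is $4\pi/\chi$, see J\"ager and Luckhaus \cite{JL}, Biler \cite{Bi} and Nagai \cite{Na}.
\item For $p=N/(N-1)$, Kohatsu and Senba \cite{KoS} found explicit radial steady states in $\R^N$. Mao, Wang and Yan \cite{MWY} proved that their mass is the threshold for \emph{radial} solutions in a ball, with a Dirichlet condition for $v$.
\end{itemize}
The work \cite{MWY} is the closest to ours. It relies on the reduction of the radial problem to a scalar equation with a comparison principle. Without symmetry this reduction is lost, and for $p\neq2$ so are the free energy and the second moment identity of the planar theory.

In this article we determine the threshold for arbitrary data and domains. We assume
\begin{equation}\label{hyp}
N\ge3,\qquad \limsup_{|\xi|\to\infty}|\xi|^{-\frac1{N-1}}|f(\xi)|\le\chi,
\end{equation}
and define
$$m_*:=\frac{|\mathbb S^{N-1}|}{2}\left(\frac{N^2}{(N-1)\chi}\right)^{N-1}.$$
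This is half the radial threshold of \cite{MWY}; for $N=3$ it equals $81\pi/(2\chi^2)$. Since $f$ need not be Lipschitz, a \emph{solution} means a nonnegative weak solution $u\in C(\overline\Omega\times[0,T_{max}))\cap L^2_{loc}([0,T_{max});H^1(\Omega))$ which cannot be continued beyond $T_{max}$.

\begin{theorem}\label{t1}
Assume (\ref{hyp}).
\begin{itemize}
\item[(i)] Let $m<m_*$. There exists $C=C(m,f,\Omega)$ such that every solution of (\ref{sys}) with $\int_\Omega u_0\le m$ is global, bounded, and satisfies
$$\|u(t)\|_{L^\infty(\Omega)}\le C\,(1+t^{-N/2}),\qquad t>0.$$
\item[(ii)] Every solution with $\int_\Omega u_0=m_*$ is global.
\end{itemize}
\end{theorem}

If $p<N/(N-1)$ in (\ref{ex}), then (\ref{hyp}) holds with an arbitrarily small constant. Hence (i) contains the bounds of \cite{NT,W} for $N\ge3$.

Theorem \ref{t1} is proved in Section \ref{s2}, by means of a new Lyapunov functional. In Section \ref{s3} we show that it is optimal in every domain: for both examples (\ref{ex}) with $p=N/(N-1)$, finite time blow-up occurs at every mass $m>m_*$.

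\section{Global existence of solutions}\label{s2}

From now on
$$\alpha=\frac1{N-1},\qquad p=1+\alpha,\qquad a=Np=N+p,\qquad A(\xi)=|\xi|^{\alpha-1}\xi .$$
After multiplying $u$ and $v$ by constants we may assume that
$$\chi=a,\qquad -\Delta v=N(u-M).$$
We also divide the Lebesgue and surface measures by the volume of the unit ball. Then $m_*=1/2$, $|B_r|=r^N$, and a set of measure $s$ has perimeter at least $Ns^{1/p}$. We use freely the H\"older, Harnack and $L^q$ estimates for linear parabolic equations, see \cite{LSU}.

\begin{lemma}\label{loc}
Problem (\ref{sys}) has a solution. Every solution conserves mass, is positive in $\overline\Omega$ for $t>0$, and is unbounded if $T_{max}<\infty$.
\end{lemma}
{\bf Proof.} The gradient bound for the Neumann Green function gives
\begin{equation}\label{green}
|\nabla v(x)|\le C\int_\Omega|x-y|^{1-N}u(y)\,dy .
\end{equation}
Given a continuous $\tilde u$ with $0\le\tilde u\le\|u_0\|_\infty+1$ and mean $M$, we solve the elliptic equation and then the linear parabolic equation, whose drift is bounded. By the linear estimates, Schauder's theorem applies to this map in $C(\overline\Omega\times[0,T])$, with $T$ depending only on $\|u_0\|_\infty$. This gives existence and the continuation criterion. The other claims follow by integration and by Harnack's inequality. \qed

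\medskip
The main step is a Liouville theorem in $\R^N$ (Lemma \ref{liou}). Its proof uses a functional of the distribution function of $u$. For $N=2$ this functional formally reduces to $-\int\sqrt u$, which Blanchet, Carlen and Carrillo \cite{BCC} used together with an inequality of Del Pino and Dolbeault \cite{DD}. For earlier symmetrization arguments in chemotaxis see \cite{DNR}.

In the next three lemmas, $u\in H^1(\R^N)$ is positive, bounded and uniformly H\"older continuous, $\int u\le m<1$, and $v$ is the Newtonian potential:
\begin{equation}\label{newton}
v(x)=\frac1{N-2}\int_{\R^N}|x-y|^{2-N}u(y)\,dy,\qquad -\Delta v=Nu .
\end{equation}
Both functions vanish at infinity. Constants depend only on $N$ and $m$. For $\ell>0$ let
$$s(\ell)=|\{u>\ell\}|,\quad G(\ell)=\int(u-\ell)_+,\quad \theta=G^{1/N},\quad \varrho=\Big(\frac{\theta}{1-\theta}\Big)^{1/N}.$$
Notice that $G'=-s$ and $G+\ell s\le m$. In integrals over $\R^N$, $\varrho$ is evaluated at $\ell=u(x)$. We also put
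$$z=u^{1/N},\qquad d\mu=z^{N+1}dx,\qquad \zeta=\frac{|\nabla u|}{az^{N+1}},\qquad \beta=\frac{|\nabla v|^\alpha}{z}.$$

\begin{lemma}\label{l1}
For every $\eps>0$,
$$\int_{u>\eps}\varrho^{N-1}\zeta\,d\mu\ge\frac1p\,\mu(\R^N)+\frac1p\int_{u>\eps}\varrho^Nd\mu-C\eps^{1/N}.$$
\end{lemma}
{\bf Proof.} For $\ell<\max u$ let $\eta=\ell s/(\theta^{N-1}(1-\theta))$. By the convexity of $\eta^{-1/N}$,
$$\frac{d}{d\ell}\,\frac{\ell^{1+1/N}}{1-\theta}=\frac{\ell^{1/N}}{1-\theta}\Big(1-\frac{\eta-1}{N}\Big)\le\frac{\ell^{1/N}}{1-\theta}\,\eta^{-1/N}=s^{-1/N}\varrho^{N-1}.$$
We integrate from $\eps$ to $u(x)$ and then over $\{u>\eps\}$. Since $(1-\theta)^{-1}=1+\varrho^N$ and $\eps s(\eps)\le1$, we get
$$\int_{u>\eps}(1+\varrho^N)\,d\mu\le C\eps^{1/N}+\int_\eps^\infty s^{1/p}\varrho^{N-1}d\ell .$$
By the isoperimetric inequality and the coarea formula, the last integral is at most $\frac1N\int_{u>\eps}\varrho^{N-1}|\nabla u|=p\int_{u>\eps}\varrho^{N-1}\zeta\,d\mu$. Finally, $\mu(\{u\le\eps\})\le\eps^{1/N}$. \qed

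\medskip
The next lemma combines the level set argument of Talenti \cite{Ta} with a one-dimensional inequality of the type of Bliss \cite{Bl}.

\begin{lemma}\label{l2}
There is a function $T\ge0$ with $\int T\,d\mu\le(N-1)\mu(\R^N)$ such that, at almost every point, one of the following holds:
\begin{itemize}
\item[(a)] $T\ge\beta^N$;
\item[(b)] $N=3$ and $T\ge\frac32+(4\beta_0\beta^8)^{1/3}$ for some $\beta_0$ with $\beta>4\beta_0\ge\frac{27}{7}\frac vz$.
\end{itemize}
\end{lemma}
{\bf Proof.} For $0<t<\max v$ let $\tau=|\{v>t\}|$, $\kappa=\int_{v>t}u$, and
$$E=\kappa\tau^{-1/p},\qquad \sigma^N=\frac{\kappa^\alpha}{1-\kappa^\alpha},\qquad z_0^N=\frac{\kappa(1-\kappa^\alpha)}{\tau},\qquad \Xi(\tau,\kappa)=(N-1)\kappa z_0 .$$
Then $\sigma z_0=E^\alpha$ and
$$\Xi_\tau=-\frac1p\,z_0^{N+1}(1+\sigma^N),\qquad \Xi_\kappa=z_0\Big(N-\frac{1+\sigma^N}{N}\Big).$$
We evaluate these quantities at $t=v(x)$ and set
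$$X=\frac{z_0}{z},\qquad Z=\frac{|\nabla v|}{E},\qquad \beta_0=\sigma X,\qquad H=1+p^2(Z^2-Z)>0 ,$$
so that $\beta=\beta_0Z^\alpha$. Define
\begin{equation}\label{T}
T=(N-1)\Big[1-\frac{N+1}{N}X+\frac{X^{N+1}}{N}\Big]+\sigma^N\Big[\frac XN+\frac{X^{N+1}H}{p}\Big].
\end{equation}
Both brackets are nonnegative, and
\begin{equation}\label{T2}
z^{N+1}T=(N-1)z^{N+1}-(\Xi_\tau+u\,\Xi_\kappa)+p\,z_0^{N+1}\sigma^N(Z^2-Z).
\end{equation}
Since $\Delta v<0$, the level sets of $v$ have measure zero. Thus $\tau(v(x))$ maps the Lebesgue measure to that of $(0,\infty)$, and $\kappa$ is a Lipschitz function of $\tau$. Therefore
$$\int(\Xi_\tau+u\,\Xi_\kappa)\,dx=\int_0^\infty\frac{d}{d\tau}\,\Xi(\tau,\kappa(\tau))\,d\tau=0,$$
where the integrals converge absolutely because $z_0^N\le\min\{\|u\|_\infty,1/\tau\}$. For almost every $t$ we have
\begin{equation}\label{flux}
\int_{v=t}|\nabla v|=N\kappa\le \int_{v=t}E .
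\end{equation}
By the coarea formula, the last term of (\ref{T2}) has a nonpositive integral over each set $\{t_1<v<t_2\}$. This proves the bound for $\int T\,d\mu$.

The arithmetic-geometric mean inequality, applied to the second bracket of (\ref{T}), gives $T\ge\beta_0^NH^{1/p}$. Hence (a) holds whenever $H\ge Z^{p^2}$. If $N\ge4$ this is always true, since $p^2<2$ and so $Z^{p^2}\le1+\frac{p^2}{2}(Z^2-1)\le H$.

Let $N=3$. The function $H-Z^{9/4}$ has a double zero at $Z=1$, is convex on $[0,(8/5)^4]$, is concave afterwards, and is positive at $Z=16$. So it is nonnegative on $[0,16]$. If (a) fails, then $Z>16$, that is, $\beta>4\beta_0$. In this range $H\ge2Z^2$, and
$$\beta^3>T\ge\Big[2-\frac83X+\frac23X^4\Big]+\frac{\sigma^2\beta_0}{3}+\frac{4\beta^4}{3\sigma}.$$
It follows that $\sigma>4\beta/3$. Then $X<3/16$ and the bracket is at least $3/2$. The sum of the other two terms is at least $(4\beta_0\beta^8)^{1/3}$. Moreover,
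$$\frac32<\beta^3-\frac{4\beta^4}{3\sigma}\le\frac14\Big(\frac{9\sigma}{16}\Big)^3,$$
so $\sigma^3>27$ and $\kappa^{1/2}>27/28$. By (\ref{flux}) and the Cauchy--Schwarz inequality, $9\tau^{4/3}\le-3\,d\tau/dt$, whence $\tau^{-1/3}\ge t$. Therefore $\beta_0z=\kappa^{1/2}\tau^{-1/3}\ge\frac{27}{28}v$, and (b) holds. \qed

\begin{lemma}\label{l3}
For every $\eps>0$ and $\nu\in[0,1]$,
$$\int_{u>\eps}\varrho^{N-2}\zeta(\zeta-\nu\beta)\,d\mu\ge(1-\nu)\,\mu(\R^N)-C\eps^{1/N}.$$
\end{lemma}
{\bf Proof.} It suffices to consider $\nu=0$ and $\nu=1$, and we may assume $\eps<\max u$. For $\nu=0$ we use $\zeta^2\ge2\varrho\zeta-\varrho^2$, Lemma \ref{l1} and $p\le2$. For $\nu=1$ let
$$Q=\varrho^{N-2}\zeta(\zeta-\beta-\varrho)+\varrho^N/p .$$
By Lemmas \ref{l1} and \ref{l2}, it is enough to prove
\begin{equation}\label{goal}
\int_{u>\eps}(Q+T/N)\,d\mu\ge-C\eps^{1/N}.
\end{equation}
Minimizing in $\zeta$ and using Young's inequality, we find
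\begin{equation}\label{Q}
Q\ge\frac{\varrho^N}{p}-\frac{\varrho^{N-2}(\varrho+\beta)^2}{4}\ge\frac{\varrho^N}{p}-\frac{\varrho^N+\varrho^{N-2}\beta^2}{2}\ge-\frac{\beta^N}{N}.
\end{equation}
So $Q+T/N\ge0$ in case (a), and the proof is complete for $N\ge4$.

For $N=3$ we need one more test function. We regard $\varrho$ as a nonincreasing function of $z$ and define
$$\tilde\varrho=\max\{\varrho,3^{1/3}\},\qquad \psi(z)=\int_0^z\frac{\varrho}{\tilde\varrho}\ \ge\ \frac{z\varrho}{\tilde\varrho},\qquad F(z,v)=\Big(\frac8{27}\psi-\frac{v}{\tilde\varrho}\Big)_+ .$$
We claim that $|F_z|\le\frac8{27}\varrho/\tilde\varrho$. This is clear where $\varrho^3<3$. Where $\varrho^3>3$ we have $\psi=z$, $\theta>3/4$ and
$$0\le-\frac{z\varrho_z}{\varrho}=\frac{\ell s}{3\theta^3(1-\theta)}\le\frac{1+\theta+\theta^2}{3\theta^3}<2 .$$
There, $F>0$ implies $v/\varrho<\frac8{27}z$, so $F_z=\frac8{27}+v\varrho_z/\varrho^2\in[-\frac8{27},\frac8{27}]$, as claimed.

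The function $F_\eps=F(\max\{z,\eps^{1/3}\},v)$ is nonnegative, and its limit at infinity is at most $\eps^{1/3}$. Testing (\ref{newton}) with it gives $\int\nabla F_\eps\cdot\nabla v\ge-3\eps^{1/3}$. The integrand is nonpositive on $\{u\le\eps\}$. Since $|\nabla z|=\frac32z^2\zeta$ and $|\nabla v|=z^2\beta^2$, we obtain
$$\int_{u>\eps,\ F>0}J_{\tilde\varrho}\,d\mu\le C\eps^{1/3},\qquad\mbox{where}\quad J_b:=\frac{27}{16b}\Big(\beta^4-\frac49\varrho\zeta\beta^2\Big).$$
Hence (\ref{goal}) follows from the pointwise inequality
\begin{equation}\label{pt}
Q+T/3+J_{\tilde\varrho}\,\mathbf 1_{\{F>0\}}\ge0 ,
\end{equation}
which we now prove. It is trivial if $\varrho=0$, so let $\varrho>0$.

\emph{Points where $F>0$.} Let $b\ge\varrho$ and write $\beta=\frac23b\xi$. We minimize in $\zeta$ and use $(\frac23\xi+\frac13\xi^2)^2\le\frac13+\frac23\xi^4$ to get
\begin{equation}\label{QJ}
Q+J_b\ge\frac23\varrho^3+\frac13b^3\xi^4-\frac\varrho4\Big(\varrho+\frac23b\xi+\frac13b\xi^2\Big)^2\ge\frac{\varrho(\varrho^2-b^2)}{6}.
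\end{equation}
Taking $b=\tilde\varrho$ gives $Q+J_{\tilde\varrho}\ge-1/2$, which settles case (b). In case (a), $Q+J_{\tilde\varrho}$ is a convex combination of $Q\ge-T/3$ and $Q+J_\varrho\ge0$, so (\ref{pt}) holds again.

\emph{Points where $F=0$.} Only case (b) remains. Here $v\ge\frac8{27}z\varrho$, so $\beta>4\beta_0\ge\frac87\varrho$. Write $\beta=(1+\xi)\varrho$ with $\xi>0$. We use the first inequality of (\ref{Q}), together with $\frac23(\frac87)^{1/3}\ge\frac23+\frac1{40}$ and $(1+\xi)^{8/3}\ge1+\frac83\xi+\frac{20}9\xi^2$. The result is
$$\frac{2}{\varrho^3}\Big(Q+\frac T3\Big)\ge\frac1{40}-\frac29\xi+\frac{53}{54}\xi^2>0 .$$
This proves (\ref{pt}). \qed

\begin{lemma}\label{liou}
Let $u\ge0$ be a bounded continuous distributional solution of
$$u_t=\Delta u-\dv(ub)\qquad\mbox{in }\R^N\times(-\infty,0],$$
with $\sup_t\int u<\infty$ and $|b|\le a|\nabla v|^\alpha$, where $v$ is given by (\ref{newton}). If $\int u(0)<1$, then $u\equiv0$.
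\end{lemma}
{\bf Proof.} Suppose $u\not\equiv0$. The drift is bounded. Hence $u$ conserves mass, is positive and uniformly H\"older continuous, and satisfies $u\in L^2_{loc}(H^1)$, $u_t\in L^2_{loc}(H^{-1})$. We divide $u$ by a number strictly between its mass and $1$. The mass remains less than $1$, and now $|b|\le\nu a|\nabla v|^\alpha$ with $\nu<1$. Define
$$\mathcal F_\eps(u)=\int_\eps^\infty\frac{W(G(\ell))}{\ell^{1+1/N}}\,d\ell,\qquad W(G)=\int_0^G\Big(\frac{g^{1/N}}{1-g^{1/N}}\Big)^{1-\frac2N}dg .$$
Since $W$ is convex and increasing, $\mathcal F_\eps$ is convex. It has the subgradient
$$\int_\eps^{\max\{u,\eps\}}\ell^{-1-1/N}\varrho(\ell)^{N-2}d\ell\ \in L^2_{loc}(H^1).$$
The chain rule for convex functionals and Lemma \ref{l3} give
\begin{equation}\label{lyap}
\frac{d}{dt}\mathcal F_\eps\le-a^2\int_{u>\eps}\varrho^{N-2}\zeta(\zeta-\nu\beta)\,d\mu\le-a^2(1-\nu)\int u^{1+\frac1N}+C\eps^{1/N}.
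\end{equation}
The quantity
$$\Psi(\eps,t)=\eps^{1/N}\mathcal F_\eps(u(t))=\int_1^\infty\ell^{-1-1/N}\,W(G(\eps\ell,t))\,d\ell$$
is bounded, and nonincreasing in $\eps$. So $\sup_t\Psi(\eps,t)$ tends to some $L\in(0,\infty)$ as $\eps\to0$.

Choose a time at which $\Psi(\eps,\cdot)$ is within $\eps$ of its supremum, and go backwards from it. By (\ref{lyap}), $\Psi$ grows at least linearly as long as $\int u^{1+1/N}>C'\eps^{1/N}$, where $C'$ is a large constant. As $\Psi$ is bounded, we reach a time $t_\eps$ such that
$$\int u(t_\eps)^{1+1/N}\le C'\eps^{1/N},\qquad \Psi(\eps,t_\eps)\to L .$$
Then $G(\eps\ell,t_\eps)\le C'\ell^{-1/N}$. By Helly's theorem, a subsequence of these functions converges to a nonincreasing $g(\ell)$ with $g(\infty)=0$. From $\Psi(\eps/2,t_\eps)\le L$ we obtain
$$\int_1^\infty\ell^{-1-1/N}W(g(\ell/2))\,d\ell\le L=\int_1^\infty\ell^{-1-1/N}W(g(\ell))\,d\ell .$$
Thus $g(\ell/2)=g(\ell)$ for almost every $\ell>1$. This forces $g=0$ on $(1,\infty)$, and so $L=0$, a contradiction. \qed

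\medskip\noindent
{\bf End of the proof of Theorem \ref{t1}.}
We use the rescaling method, as in \cite{PQS}. Consider solutions $u_n$ of mass at most $1/2$ and times $t_n$ such that $\min\{1,t_n\}^{N/2}\|u_n(t_n)\|_\infty\to\infty$. We may assume that $t_n$ maximizes this expression over $[0,t_n]$. Let $\lambda_n^{-N}=u_n(x_n,t_n)=\|u_n(t_n)\|_\infty$ and
$$(\hat u_n,\hat v_n)(y,s)=(\lambda_n^Nu_n,\lambda_n^{N-2}v_n)(x_n+\lambda_ny,\,t_n+\lambda_n^2s).$$
Then $\lambda_n\to0$, $\hat u_n(0,0)=1$, and $\hat u_n\le2^{N/2}$ on time intervals which exhaust $(-\infty,0]$. By (\ref{green}), $\nabla\hat v_n(s)$ is bounded in $L^2\cap L^\infty$. Hence the drifts $b_n=\lambda_nf(\lambda_n^{1-N}\nabla\hat v_n)$ are bounded.

Along a subsequence, the rescaled domains converge to $\R^N$ or to a half-space, $\hat u_n\to\hat u\not\equiv0$ locally uniformly up to the boundary, and $b_n\to b$ weakly-$*$. In the case of a half-space we extend the limit by even reflection, which doubles its mass. For fixed $s$, the fields $\nabla\hat v_n(s)$ are locally precompact in $C^0$. Every limit is an $L^2$ gradient with divergence $-N\hat u(s)$, so it is the gradient of the potential $\hat v$ in (\ref{newton}). By (\ref{hyp}), $|b|\le a|\nabla\hat v|^\alpha$. Lemma \ref{liou} gives $\int\hat u(0)\ge1$, and therefore
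\begin{equation}\label{conc}
\lim_{R\to\infty}\liminf_{n\to\infty}\int_{\Omega\cap B_{R\lambda_n}(x_n)}u_n(t_n)\ge\frac12 .
\end{equation}
This is impossible if the masses are at most $m<1/2$. With Lemma \ref{loc}, this proves (i).

Now let $u$ have mass $1/2$ and suppose $T_{max}<\infty$. Then (\ref{conc}) holds with $u_n=u$ and $t_n\to T_{max}$. Hence $u(t_n)\to0$ in measure, and $\int_\Omega\log u(t_n)\to-\infty$. On the other hand, $2\alpha\le1$ and (\ref{green}) give
$$\frac{d}{dt}\int_\Omega\log u\ge-\frac14\int_\Omega|f(\nabla v)|^2\ge-C\Big(1+\int_\Omega|\nabla v|\Big)\ge-C$$
for $t>0$. This contradiction proves (ii). \qed

\section{Blow-up above the critical mass}\label{s3}

We now show that $m_*$ cannot be increased in any domain.

\begin{theorem}\label{t2}
Let $N\ge3$ and let $\Omega$ be any smooth bounded domain. Assume that $f(\xi)-\chi|\xi|^{p-2}\xi$ is bounded, where $p=N/(N-1)$. For every $m>m_*$ there is a positive $u_0\in C^\infty(\overline\Omega)$, with $\partial u_0/\partial\vec n=0$ and $\int_\Omega u_0=m$, such that every solution of (\ref{sys}) has $T_{max}<\infty$.
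\end{theorem}

We concentrate the initial datum at a boundary point and prove that the solution stays almost radial about a moving center. The radial moment argument of \cite{MWY} then forces blow-up. We keep the normalization of Section \ref{s2} and the meaning of $\alpha$, $p$, $a$ and $A$; the other symbols are defined anew. With $r=|y|$, let
$$\theta=\frac{r^p}{1+r^p},\qquad\delta=1-\theta,\qquad U=\delta^N,\qquad K=\int_{B_r}U=\theta^{N-1},\qquad E=r^{1-N}K .$$
Then $U'=-aUE^\alpha$, so $U$ is the steady state of \cite{KoS}. Its mass is $1$. We also write $q=|U'|/E=a\theta\delta/r^2$ and $D=r\partial_r$, so that $D\theta=p\theta\delta$.

\begin{lemma}\label{mp}
Let $g(r,t)$ be bounded and continuous on $(0,\infty)\times(-\infty,0]$, and let $g\to0$ as $r\to0$ and as $r\to\infty$, uniformly in $t$. Assume that $\partial_t|g|\le-\omega(r)|g|$ wherever $|g(\cdot,t)|$ attains a positive maximum, with $\omega$ continuous and positive. Then $g\equiv0$.
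\end{lemma}
{\bf Proof.} Otherwise $e^{\eta t}|g|$ attains a positive maximum for each $\eta>0$. At that point $\partial_t|g|\ge-\eta|g|$. As $\eta\to0$ the corresponding radii stay in a compact subset of $(0,\infty)$, which gives a contradiction. \qed

\medskip
We next study the system linearized at $U$. As in the work of Li and Zhou \cite{LZ} on the classical model, we decompose in spherical harmonics and treat the translation mode separately.

\begin{lemma}\label{lin}
Let $h$ be continuous on $\R^N\times(-\infty,0]$, with zero spherical means and $|h|\le(1+r)^{1-N}$. Let $-\Delta\varphi=Nh$, with $\nabla\varphi\to0$ at infinity, and let $c(t)=\int_{B_1}yh\,dy$. If
\begin{equation}\label{lineq}
h_t=\dv\Big(U\nabla\frac hU-q\Big(\nabla\varphi-(1-\alpha)\varphi_r\frac yr\Big)\Big)+c\cdot\nabla U\qquad\mbox{for }y\ne0,
\end{equation}
then $h\equiv0$.
\end{lemma}
{\bf Proof.} In the first two steps, $h(r,t)$ denotes the coefficient of a spherical harmonic of degree $l\ge1$, and $L=l(l+N-2)$. The corresponding coefficient of $\varphi$ is $\varphi_i+\varphi_o$, where
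$$\varphi_i=\frac{Nr^{2-N-l}}{2l+N-2}\int_0^rs^{N-1+l}h\,ds,\qquad \varphi_o=\frac{Nr^l}{2l+N-2}\int_r^\infty s^{1-l}h\,ds .$$
Let $\mathcal Ph=r^{1-N}(r^{N-1}U(h/U)')'$ and $\nu=-Dq/q=2+p-2p\delta$. Apart from the term $c\cdot\nabla U$, which has degree one, (\ref{lineq}) reads
$$h_t=\mathcal L_lh:=\mathcal Ph+\Big(pq-\frac{L}{r^2}\Big)h+\frac{\alpha q}{r^2}\,(b_i\varphi_i+b_o\varphi_o),$$
$$b_i=(N-2+l)\big((N-2)l-\nu\big),\qquad b_o=l\big(\nu+(N-2)(N-2+l)\big)>0 .$$
By translation invariance, $\mathcal L_1|U'|=0$, and the potential of $|U'|$ in degree one is $E$.

\emph{Step 1: $l\ge2$.} Let $h_1=E/r^2$, $\kappa=(L-N+1)/N$ and $h_*=|U'|+\kappa h_1$. The potential of $h_*$ in degree $l$ is again $E$. Since $qE=|U'|$, we obtain
$$\mathcal L_lh_*=\kappa\,(\mathcal P-Lr^{-2})h_1 ,$$
while
$$\frac{r^2\mathcal Ph_1}{h_1}=\delta(3-N+a\theta)+\alpha\theta(N-2+\alpha-a\theta)\le4+\alpha<L .$$
Let $\mathcal L_l^+$ be the operator $\mathcal L_l$ with $|b_i|$ in place of $b_i$. If $N\ge4$ then $b_i>0$, so $\mathcal L^+_lh_*<0$. If $N=3$ then $b_i\ge-9/2$ and $q\le9/(8r^2)$, and the last quotient equals $\frac34\theta(7-9\theta)\le2$. Hence $r^2\mathcal L_l^+h_*\le(\frac{81}{16}-\frac{16}{3})h_1<0$ in this case too.

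The function $h_2=(1+r^2)^{(3-2N)/4}$ satisfies $\mathcal L_l^+h_2=O(r^{-2})$ at the origin, where $\mathcal L_l^+h_*\le-r^{-3}/C$. At infinity,
$$r^2\mathcal L_l^+h_2/h_2\to\tfrac12(N-\tfrac32-a)-L<0 .$$
So $\mathcal L_l^+(h_*+\eta h_2)<0$ on $(0,\infty)$ for small $\eta>0$. Lemma \ref{mp}, applied to $h/(h_*+\eta h_2)$, gives $h=0$.

\emph{Step 2: $l=1$.} Write $h=|U'|\xi$, $\varphi_i=E\theta\xi_i$ and $\varphi_o=E\delta\xi_o$. Then
$$\xi_i=\theta^{-N}\int_0^r\xi\,d(\theta^N),\qquad \xi_o=U^{-1}\int_r^\infty\xi\,|U'|\,ds$$
are averages of $\xi$. The differences $V=\xi-\xi_i$ and $W=\xi_o-\xi_i$ satisfy
\begin{equation}\label{VW}
D\xi_i=a\delta V,\qquad DW=a(\theta W-V),\qquad W=\frac aU\int_r^\infty UV\,\frac{ds}{s}.
\end{equation}
Moreover $|V|+|W|\le C(r^{-\alpha}+r^{2+p})$. The term $c\cdot\nabla U$ adds the same function of $t$ to $\xi_t$ and to $(\xi_i)_t$. It does not affect $V_t$, so we omit it. The equation becomes
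$$r^2\xi_t=D^2\xi+\big((a+2p)\delta-4-p\big)D\xi-(N-2-\nu)\theta V+(N-2+\alpha\nu)\delta(W-V).$$
Put $e=(a+p)\delta-2$ and $S=(D+e)V+(1-\alpha\delta)W$. Using (\ref{VW}) and comparing the coefficients of $D^2V$, $DV$, $V$ and $W$, we can rewrite the equation as
$$r^2\xi_t=(D+e-p)S-(N-2)\theta W .$$
Since $e-p=D\log(\theta^N\delta r^{-2})$, integration against $d(\theta^N)$ gives
$$r^2(\xi_i)_t=a\delta S-\mathcal IW,\qquad \mathcal IW:=N(N-2)\frac{r^2}{\theta^N}\int_0^r\frac{\theta^N}{s^2}\,W\,d\theta .$$
There is no contribution from the origin: the average of $\theta^N\delta r^{-2}S$ over $(\rho,2\rho)$ is $O(\rho^{N-1})$. Subtracting the two equations, we find
\begin{equation}\label{Veq}
r^2V_t=\mathcal DV-a(1-\alpha\delta)V-(1-\alpha)\delta(2+p\theta)W+\mathcal IW,
\end{equation}
where $\mathcal D=(D-2-p\theta)(D+e)$. Let $\mathcal MV$ be the right-hand side of (\ref{Veq}) with the sign of the third term reversed. By (\ref{VW}), the nonlocal part of $\mathcal M$ preserves positivity. We look for $V_*>0$ with $\mathcal MV_*<0$.

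The functions $W_j=r^2\theta^{-j}$, $j=1,2,3$, satisfy
$$\mathcal DW_j=-p^2(N+1-j)\,\delta(j\delta+2\theta)W_j,\qquad \mathcal IW_j=\frac{N(N-2)}{N+1-j}\,\theta W_j .$$
Through (\ref{VW}), $W_2$ and $W_3$ correspond to the positive functions
$$V_2=\frac{2\alpha W_2+p(N-2)W_1}{a},\qquad V_3=\frac{(1+3\alpha)W_3+p(N-3)W_2}{a}.$$
Therefore
\begin{align*}
\mathcal MV_2/W_2&=-2\alpha+\delta\big[2-6\alpha+2\alpha^2-p(N-2)\theta(1-\alpha+p\theta)\big],\\
\mathcal MV_3/W_3&=1-\alpha+\delta\big[-3-9\alpha+12\alpha^2+\theta\big(2+2\alpha-4\alpha^2-(2-\alpha)p(N-3)\big)\big].
\end{align*}
The last bracket is at most $-2$. Indeed, it equals $2\theta-9/2$ for $N=3$, and its coefficient of $\theta$ is nonpositive for $N\ge4$. Thus $\mathcal MV_3\le(1-\delta/\theta)W_2$, and
$$\frac{\mathcal M(V_2+\alpha V_3)}{W_2}\le-\alpha+\delta\Big[2(1-\alpha)-(N-2)(1-\alpha)\theta-\frac\alpha\theta\Big]\le-\alpha .$$
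Here we used the arithmetic-geometric mean inequality and $\alpha(N-2)=1-\alpha$.

Let $n=p+5/2$, so that $2+p<n<a$. Then $\mathcal M(r^n)$ is bounded near the origin, and $r^{-n}\mathcal M(r^n)\to\frac12(p+\frac12)-a<0$ at infinity. Hence $V_*=V_2+\alpha V_3+\eta r^n$ satisfies $\mathcal MV_*<0$ for small $\eta>0$. Lemma \ref{mp}, applied to $V/V_*$, gives $V=0$. By (\ref{VW}), $\xi$ does not depend on $r$.

\emph{Step 3.} We have shown that the full solution is $h=-b(t)\cdot\nabla U$, with $b$ bounded. Then $c=c_0b$ for some $c_0>0$, and (\ref{lineq}) reduces to $b'=-c_0b$. Since $b$ is bounded on $(-\infty,0]$, it vanishes. \qed

\medskip
We now construct the initial datum. Let $\gamma$ be a parametrization of $\partial\Omega$, defined near $0\in\R^{N-1}$, and let $Q_X=(\gamma'(X)^T\gamma'(X))^{-1/2}$. For small $X$ and $y=(y',y_N)\in B_{2d}$, with $d$ small and fixed, put
$$\Psi_X(y)=\gamma(X+Q_Xy')-|y_N|\,\vec n\big(\gamma(X+Q_Xy')\big).$$
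Composition with $\Psi_X$ flattens the boundary and reflects evenly. The inverse metric $\mathsf G$ and the volume factor $j$ are Lipschitz in $y$, with $\mathsf G(0)=I$ and $j(0)=1$.

For small $\eps>0$ let $\Lambda=\eps^{-1/4}$ and $\eta=1/|\log\eps|$. Let $0\le\phi\le1$ be a smooth radial cutoff, supported in $B_d$ and equal to $1$ on $B_{d/2}$. We define
$$u_0(\Psi_0(y))=c_\eps+(1+\eta)\,\eps^{-N}U\Big(\sqrt{\eps+r^2/\eps^2}\Big)\phi(y),$$
and $u_0=c_\eps$ outside the chart. The constant $c_\eps$ is chosen so that the mass is $m$; thus $c_\eps\to(m-\frac12)/|\Omega|>0$.

Suppose, for a contradiction, that for a sequence $\eps\to0$ there are solutions with $T_{max}>\eps$. Given $X$, let $w=j\,u\circ\Psi_X$, let $\bar w$ be its spherical mean, and set
$$h=w-\bar w,\qquad k(r)=\int_{B_r}w,\qquad Y=-k\,\frac{y}{r^N},\qquad\Phi(r)=\int_0^rs\,k(s)\,ds .$$
We define the scale $\lambda$ by $k(\lambda)=K(1)$. The center $X(t)$ is a solution, given by Peano's theorem, of
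$$X(0)=0,\qquad (Q_X^{-1}X',0)=c:=\lambda^{-2}\int_{B_\lambda}yw\,dy .$$
Let $C_1=1+2^N+m\,({\rm diam}\,\Omega)^N/|\Omega|$ and consider the bounds
\begin{equation}\label{boot}
u\le C_1\big(|x-\gamma(X)|+\lambda\big)^{-N}\ \mbox{ in }\overline\Omega,\qquad |h|\le\Lambda(r+\lambda)^{1-N}\ \mbox{ in }\overline B_d .
\end{equation}
At $t=0$ we have $\lambda/\eps\to1$ and $|h|\le C(r+\lambda)^{1-N}$, and both bounds are strict. Let $t_\eps\le\eps$ be the largest time up to which $X$ and $\lambda$ are defined and (\ref{boot}) holds. Constants below do not depend on $\eps$, and in the chart we write $v$ for $v\circ\Psi_X$.

\begin{lemma}\label{est}
In $B_{d/2}\times(0,t_\eps)$ we have $w_t=\dv(\mathsf G\nabla w-wB)$, where
\begin{equation}\label{B}
\begin{gathered}
B=aA(\nabla v)-c+O(1+\Lambda r),\\
|c|\le C\Lambda,\qquad|\nabla v-Y|\le C\Lambda(r+\lambda)^{2-N}.
\end{gathered}
\end{equation}
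For $\Lambda r\le1$ we have $k\le1+o(1)$ and
\begin{equation}\label{vir}
\Phi_t=rk_r+N(k^p-k)+O((\Lambda r)^\alpha).
\end{equation}
Moreover $\lambda\le\eps^{3/4}$, and at $t=t_\eps$ equality holds somewhere in (\ref{boot}).
\end{lemma}
{\bf Proof.} By (\ref{green}), (\ref{boot}) and the conservation of mass,
\begin{equation}\label{gv}
|\nabla v|\le C(|x-\gamma(X)|+\lambda)^{1-N}\qquad\mbox{in }\Omega .
\end{equation}
Only $h$ contributes to $c$, so $|c|\le C\Lambda$. In the chart, the drift $f$ becomes $aA(\nabla v)+O(1+r|\nabla v|^\alpha)=aA(\nabla v)+O(1)$. The factor $j$ contributes $O(1)$ to $B$, and the motion of the chart contributes $-c+O(|c|r)$.

Let $\nabla\varphi=\nabla v-Y$, with $\varphi$ of mean zero in $B_d$. We have $-\dv(j\mathsf G\nabla v)=N(w-jM)$ and $|Y|+r|\nabla Y|\le C(r+\lambda)^{1-N}$. Therefore
\begin{equation}\label{ell}
-\dv(j\mathsf G\nabla\varphi)=Nh+O\big((r+\lambda)^{1-N}\big),\qquad\|\varphi\|_{L^1(B_d)}\le C .
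\end{equation}
For Lipschitz coefficients, the gradient of the Dirichlet Green function of a ball is bounded by $C|y-\tilde y|^{1-N}$, see \cite{GW}. Together with the interior estimate for the homogeneous equation, this gives the last bound in (\ref{B}).

Testing the equation for $w$ with a cutoff at scale $1/\Lambda$ gives
$$k(1/\Lambda,t)\le k(2/\Lambda,0)+C\Lambda^2\eps=1+o(1).$$
Since $A$ is $\alpha$-H\"older, $r|B-aA(Y)|\le C(\Lambda r)^\alpha$ for $\Lambda r\le1$. We test with $\frac12(r^2-|y|^2)_+$ and use $-a\int_{B_r}w\,y\cdot A(Y)=Nk^p$. This gives (\ref{vir}).

Let $R=\eps^{3/4}$, $\bar k=2\Phi(R)/R^2$ and $I=8R^{-4}\int_0^Rr\Phi\,dr$. Since $k$ is nondecreasing, $I\le\bar k\le k(R)\le2$. Also $I(0)\ge1+\eta/2$, because $I(0)$ differs from $1+\eta$ by at most a positive power of $\eps$. By (\ref{vir}) and Jensen's inequality,
$$I'\ge4NR^{-2}\big(\bar k^p-\bar k-C\eps^{\alpha/2}\big).$$
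Hence $I\ge1+\eta/2$ and $I'\ge\eta R^{-2}$ on $(0,t_\eps)$. We conclude that $\lambda\le R$ and $t_\eps\le R^2/\eta<\eps$. As $|X|\le C\Lambda\eps$, both $X$ and $\lambda$ can be continued beyond $t_\eps$. So one of the bounds (\ref{boot}) must be attained. \qed

\medskip\noindent
{\bf End of the proof of Theorem \ref{t2}.}
Let $x_\eps\in\overline\Omega$ correspond to a point of equality in (\ref{boot}) at time $t_\eps$, and let
$$\rho=|x_\eps-\gamma(X(t_\eps))|+\lambda(t_\eps).$$
We pass to subsequences without further mention.

\emph{Step 1: $\Lambda\rho\to0$.} Suppose not. Then $t_\eps/\rho^2\to0$ and the center moves by $o(\rho)$. Consider the points at a distance comparable to $\rho$ from the center, and rescale by $\rho$. The density and the drift are bounded there, by (\ref{boot}) and (\ref{gv}), and $\rho^N(u_0-c_\eps)\to0$. The H\"older estimate up to the initial time gives $u(t_\eps)=c_\eps+o(\rho^{-N})$ at those points. Hence $|h|\le C+o(\rho^{-N})=o(\Lambda\rho^{1-N})$ there. Both bounds in (\ref{boot}) are then strict at $x_\eps$, a contradiction.

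Two cases remain. In the \emph{outer case}, $\rho/\lambda(t_\eps)\to\infty$. In the \emph{inner case} this ratio is bounded, and we redefine $\rho=\lambda(t_\eps)$. For $s\le0$ let
$$w_\eps(y,s)=\rho^Nw\big(\rho y,(t_\eps+\rho^2s)_+\big),$$
and rescale $k$, $\Phi$, $Y$, $v$, $B$ and $\mathsf G$ accordingly.

\emph{Step 2: the radial part.} By (\ref{boot}) and the H\"older estimates, $w_\eps$ converges locally uniformly for $y\ne0$. The limit is radial, since $\Lambda\rho\to0$. By (\ref{vir}) and the bound $rk_r\le C$, also $k_\eps$ and $\Phi_\eps$ converge locally uniformly for $r>0$. Their limits satisfy $0\le k\le1$ and
\begin{equation}\label{rad}
\Phi_s=rk_r+N(k^p-k),\qquad r>0,\ s\le0 .
\end{equation}
This is also true if the rescaled initial time stays finite. Indeed, the limit of the initial profiles is $0$, $1$ or a dilation of $K$, and for these the right-hand side vanishes.

For $\tau>0$, the difference $\Theta=\Phi(r,s)-\Phi(r,s-\tau)$ satisfies $|\Theta|\le\min\{r^2,C\tau\}$. By the mean value theorem,
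$$\Theta_s=\Theta_{rr}+\frac{b(r,s)}{r}\,\Theta_r,\qquad b\le N\alpha-1=\alpha\le\frac12 .$$
Lemma \ref{mp}, applied to $r^{-1/4}\Theta$, gives $\Theta=0$. So $k$ is independent of $s$ and $rk_r=N(k-k^p)$. Thus $k$ is $0$, $1$ or a dilation of $K$.

At the scale $\lambda(t_\eps)$ we have $k(1)=K(1)$, so $k=K$. In the inner case it follows that $\lambda/\rho\to1$ locally uniformly in $s$. Then (\ref{boot}) and (\ref{gv}) give bounds near the origin as well, and $w_\eps\to U$ locally uniformly in $\R^N\times(-\infty,0]$. In the outer case, the convergence at the scale $\lambda(t_\eps)$ and the monotonicity of $k$ give $k\equiv1$ at the scale $\rho$. Hence $w_\eps\to0$ for $y\ne0$.

Since $(1+r)^NU\le2^N<C_1$, the first bound in (\ref{boot}) is strict at $x_\eps$ in both cases. So equality holds in the second one.

\emph{Step 3: the nonradial part.} Let $h_\eps=(w_\eps-\bar w_\eps)/(\Lambda\rho)$, and let $\Pi$ denote subtraction of the spherical mean. After the rescaled initial time,
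$$\partial_sh_\eps=\Delta h_\eps-a\dv\big(h_\eps A(Y_\eps)\big)-\Pi\dv F_\eps,$$
$$F_\eps=\frac{w_\eps\big(B_\eps-aA(Y_\eps)\big)-(\mathsf G_\eps-I)\nabla w_\eps}{\Lambda\rho}.$$
Notice that $\Pi\dv F=\dv(F-\overline{F\cdot y}\;y/r^2)$. We work on compact sets, which in the outer case exclude $y=0$.

The gradients $\nabla w_\eps$ are bounded in every $L^n$, $n<\infty$, and $\mathsf G_\eps-I=O(\rho)$. So the second part of $F_\eps$ tends to zero in these spaces. For the first part we use
$$|A(\xi+\xi')-A(\xi)|\le C|\xi|^{\alpha-1}|\xi'|,$$
together with (\ref{B}) and the bound $|Y_\eps|\ge r/C$ from Step 2. It is bounded by $Cw_\eps r^{\alpha-1}$, and $r^{\alpha-1}\in L^n_{loc}(\R^N)$ for some $n>N$.

The functions $h_\eps$ are locally bounded by (\ref{boot}), and their initial values are $O(1/\Lambda)$. By the H\"older estimates they converge locally uniformly to a function $h_\infty$ with zero spherical means. If the rescaled initial time stays finite, $h_\infty$ vanishes up to that time. Hence the limit equations below hold for all $s\le0$.

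In the outer case $F_\eps\to0$, and
$$\partial_sh_\infty=\Delta h_\infty+a\dv(h_\infty y/r^2),\qquad|h_\infty|\le r^{1-N},$$
with equality at a point where $r=1$ and $s=0$. But the operator on the right maps $r^{1-N}$ to $(N-1-a)r^{-N-1}<0$. This contradicts the maximum principle.

In the inner case $|h_\infty|\le(1+r)^{1-N}$, with equality at some point. By (\ref{B}) and (\ref{ell}), the fields $(\nabla v_\eps-Y_\eps)/(\Lambda\rho)$ converge weakly-$*$ to a gradient $\nabla\varphi$ with
$$-\Delta\varphi=Nh_\infty,\qquad|\nabla\varphi|\le C(1+r)^{2-N}.$$
Also $c/\Lambda\to\int_{B_1}yh_\infty\,dy$ and $Y_\eps\to-Ey/r$. Since $A$ is smooth away from the origin, $h_\infty$ solves (\ref{lineq}). Lemma \ref{lin} gives $h_\infty=0$, again a contradiction.

Therefore, for all small $\eps$, every solution with initial datum $u_0$ has $T_{max}\le\eps$. \qed

\begin{remark}
For both examples (\ref{ex}) with $p=N/(N-1)$ and $N\ge3$, Theorems \ref{t1} and \ref{t2} show that all solutions of mass $m$ are global if and only if $m\le m_*$. For the second example the solutions are classical and unique \cite{W}, and this answers the question raised there about a critical mass for finite time blow-up. We have not determined whether the solutions of mass exactly $m_*$ are bounded. Uniqueness for the first example is neither used nor claimed.
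\end{remark}

\end{document}
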